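\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fset}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\minrank}{minrk}

\begin{document}

\title{{\bf On Minrank and the $H$-free Process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n,H,\Fset)$ be the largest minrank over a field $\Fset$ of an $n$-vertex graph with an $H$-free complement.
We prove that $g(n,K_3,\Fset)=\Theta(\sqrt{n/\log n})$ for every field $\Fset$, closing a gap left by Haviv. The same estimate holds for every graph $H$ of treewidth two that contains a triangle.
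More generally, for every $H$ that contains a cycle, we improve by a power of $\log n$ the lower bound on $g(n,H,\Fset)$ due to Haviv and to Alon, Balla, Gishboliner, Mond, and Mousset.
The bound is attained by one graph for all fields simultaneously.
It is proved by showing that the $H$-free process meets the support of every low-rank matrix with nonzero diagonal entries.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $[n]=\{1,\ldots,n\}$ and let $\Fset$ be a field.
A matrix $M\in\Fset^{n\times n}$ {\em represents} $G$ if its diagonal entries are nonzero and its other nonzero entries all correspond to edges of $G$.
The smallest rank of such a matrix is the {\em minrank} of $G$ over $\Fset$, written $\minrank_\Fset(G)$.
This parameter originates in the work of Haemers on Shannon capacity~\cite{Haemers79}, and it also gives the optimal length of linear index codes~\cite{BBJK06}.
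A partition of $G$ into cliques yields a block diagonal representation, so $\minrank_\Fset(G)\le\chi(\overline G)$.

Haviv~\cite{Haviv18} studied the maximum $g(n,H,\Fset)$ of $\minrank_\Fset(G)$ over the $n$-vertex graphs $G$ for which $\overline G$ is {\em $H$-free}, that is, has no subgraph isomorphic to $H$.
He showed that it is bounded when $H$ is a forest, so the graphs of interest are those containing a cycle.
If $H$ has $h$ vertices and $f\ge3$ edges, write $\gamma(H)=\frac{h-2}{f-1}$, and let $\gamma_0(H)$ be the least value of $\gamma$ on a subgraph of $H$ with at least $3$ edges.
The main theorem of~\cite{Haviv18} states that $g(n,H,\Fset)\ge\Omega(n^{1-\gamma_0(H)}/\log(n|\Fset|))$ for finite fields $\Fset$.
Alon, Balla, Gishboliner, Mond, and Mousset~\cite{ABGMM} observed that their method removes the dependence on the field, giving
\begin{equation}\label{eq:old}
g(n,H,\Fset)\ge\Omega\Big(\frac{n^{1-\gamma_0(H)}}{\log n}\Big)
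\end{equation}
for every $\Fset$. To our knowledge, this is the best bound to date.
For the triangle it reads $\Omega(\sqrt n/\log n)$, whereas the upper bound in~\cite{Haviv18} is $O(\sqrt{n/\log n})$.

\subsection{Our Contribution}

Our first result improves~\eqref{eq:old} for every graph $H$ that is not a forest.
Let $f_0(H)\ge3$ be the least number of edges of a subgraph attaining the minimum in the definition of $\gamma_0(H)$.

\begin{theorem}\label{thm:main}
For every graph $H$ that contains a cycle there exists $c=c(H)>0$ such that for every $n\ge2$ and every field $\Fset$,
\[ g(n,H,\Fset)\ \ge\ c\cdot\frac{n^{1-\gamma_0(H)}}{\log n}\cdot(\log n)^{\frac1{f_0(H)-1}}. \]
Moreover, the graph witnessing the bound can be chosen independently of $\Fset$.
\end{theorem}

For the triangle, the factor gained is exactly the missing one.
In fact, we determine the order of magnitude of $g(n,H,\Fset)$ for an infinite family of graphs, which includes all books and fans.

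\begin{theorem}\label{thm:tight}
Let $H$ be a graph of treewidth two that contains a triangle, for example $H=K_3$. Then for every field $\Fset$,
\[ g(n,H,\Fset)=\Theta\Big(\sqrt{\frac n{\log n}}\Big), \]
where the implied constants depend only on $H$.
\end{theorem}

The graphs come from the {\em $H$-free process}. It starts with the empty graph on $[n]$ and repeatedly adds a uniformly random edge among those that create no copy of $H$, until none is left.
A graph $H$ with $h$ vertices and $f\ge3$ edges is {\em strictly $2$-balanced} if $\frac{f'-1}{h'-2}<\frac{f-1}{h-2}$ for each of its proper subgraphs with $h'\ge3$ vertices and $f'$ edges.

\begin{theorem}\label{thm:process}
Let $H$ be a strictly $2$-balanced graph with $f$ edges. There exists $c=c(H)>0$ such that, with probability $1-o(1)$, the final graph $\Gamma$ of the $H$-free process on $[n]$ satisfies
\[ \minrank_\Fset(\overline\Gamma)\ \ge\ c\cdot n^{1-\gamma(H)}\cdot(\log n)^{\frac1{f-1}-1} \]
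for all fields $\Fset$ simultaneously.
\end{theorem}

To prove Theorem~\ref{thm:process}, we show that $\Gamma$ has an edge in the support of every low-rank matrix with nonzero diagonal entries.
When the support is a clique, this amounts to bounding the independence number of $\Gamma$. That was done by Bohman~\cite{Bohman09} for $K_3$, and by Bohman and Keevash~\cite{BK10} for cycles, large cliques, and certain other graphs.
Like them, we track the pairs of the target that remain available to the process, and we use the estimates of~\cite{BK10} as a black box.
Our targets, however, can have any density and need not resemble cliques.
We handle them by an expansion property of the relation ``adding this pair makes that pair unavailable'' (Lemma~\ref{lemma:expansion}).
It lets us follow a target of density $\rho$ for a time that grows with $\log(1/\rho)$.

The supports are counted using the sparse bases of Golovnev, Regev, and Weinstein~\cite{GRW17} together with zero-patterns of polynomials, as in~\cite{ABGMM}.
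The count in~\cite{ABGMM} costs $O(\log n)$ bits per parameter, which is too much for the denser supports.
We reduce the cost to roughly $\log(1/\rho)$ by lowering the degrees of the polynomials and counting only traces on a random sample. The double sampling argument of Vapnik and Chervonenkis~\cite{VC71} shows that this suffices.

We stress that the improvement in Theorem~\ref{thm:main} is in the logarithmic factor.
We do not determine the exponent of $n$ for general $H$, and in particular not for $K_t$ with $t\ge4$ (see Section~\ref{sec:cliques}).

\subsection{Applications}

\paragraph{Shannon Capacity.}
The minrank over any field bounds the Shannon capacity from above, so the strongest form of Haemers' bound is $\min_\Fset\minrank_\Fset(G)$.
By Theorems~\ref{thm:main} and~\ref{thm:tight}, its maximum over the $n$-vertex graphs with independence number $2$ is $\Theta(\sqrt{n/\log n})$.
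In the worst case on this class, it is therefore within a constant factor of the clique cover number, even if the field is chosen after the graph.
The corresponding maximum of the Lov\'asz $\vartheta$-function is $\Theta(n^{1/3})$ (see~\cite{Alon94}).

\paragraph{Geometric Representations.}
Consider the least $d$ such that the vertices of every triangle-free $n$-vertex graph can be assigned nonzero vectors in $\R^d$, with adjacent vertices receiving orthogonal vectors.
The Gram matrix of such vectors represents the complement, and a proper coloring gives an assignment of standard basis vectors. Hence $d=\Theta(\sqrt{n/\log n})$.
The answer has the same order if adjacent vertices are instead mapped to points at distance one.
Indeed, as noted in~\cite{ABGMM}, the matrix $(1-\|x_i-x_j\|^2)_{i,j}$ has rank at most $d+2$, and the color classes can be mapped to the vertices of a regular simplex.

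\subsection{Outline}
Section~\ref{sec:upper} contains the short proof of the upper bound in Theorem~\ref{thm:tight}.
In Section~\ref{sec:lower} we prove Theorem~\ref{thm:process} and deduce Theorems~\ref{thm:main} and~\ref{thm:tight}.
Logarithms are natural unless a base is given. We identify a graph with its edge set, so $|P|$ is the number of edges of $P$.

\section{Graphs of Treewidth Two}\label{sec:upper}

We use the theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80} that a triangle-free graph with $N$ vertices and average degree at most $d$, where $d\ge3$, has an independent set of size $\Omega(N\log d/d)$.
The case $H=K_3$ of the next proposition appears in~\cite{Haviv18}, and the extension follows by standard arguments.

\begin{proposition}\label{prop:upper}
If $H$ has treewidth two, then every $H$-free graph $\Gamma$ on $n$ vertices satisfies $\chi(\Gamma)\le O(\sqrt{n/\log n})$. Hence $g(n,H,\Fset)\le O(\sqrt{n/\log n})$ for every field $\Fset$.
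\end{proposition}

\begin{proof}
Let $h$ be the number of vertices of $H$. Then $H$ is contained in a $2$-tree on $h$ vertices, that is, in a graph built from an edge by repeatedly joining a new vertex to both ends of an existing edge.
This $2$-tree embeds greedily in any nonempty graph in which every edge lies in at least $h$ triangles.
We can therefore delete the edges of $\Gamma$ one at a time, destroying fewer than $h$ triangles each time. So $\Gamma$ has at most $h|\Gamma|$ triangles.

We claim that $\Gamma$ has an independent set of size $\Omega(\sqrt{n\log n})$. Let $d$ be its average degree.
Suppose first that $d\ge\sqrt{n\log n}$, and pick a vertex with probability proportional to its degree.
Its degree is below $d/4$ with probability at most $1/4$. The average degree inside its neighborhood has expectation at most $3h$, so it exceeds $6h$ with probability at most $1/2$.
Applying Tur\'an's theorem to a suitable neighborhood gives an independent set of size $\Omega(d)$.

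If $d<\sqrt{n\log n}$, keep each vertex independently with probability $n^{-1/3}$.
With positive probability we keep $\Omega(n^{2/3})$ vertices, $O(n^{5/6}\sqrt{\log n})$ edges, and $O(\sqrt{n\log n})$ triangles.
Deleting a vertex from each triangle leaves a triangle-free induced subgraph with $\Omega(n^{2/3})$ vertices and average degree $O(n^{1/6}\sqrt{\log n})$. The claim now follows from~\cite{AKS80}.

By the claim, $O(\sqrt{n/\log n})$ independent sets cover half of the vertices of $\Gamma$. Repeating this on the remaining vertices and summing gives the bound on $\chi(\Gamma)$.
\end{proof}

\section{An Improved Lower Bound on $g(n,H,\Fset)$}\label{sec:lower}

Until the end of the proof of Theorem~\ref{thm:process}, fix a strictly $2$-balanced graph $H$ with $h$ vertices and $f$ edges, and put
\[ \gamma=\gamma(H)\qquad\text{and}\qquad p=n^{-\gamma}. \]
The edges of $H$ cannot be pairwise disjoint, since two of them would then violate the definition. Comparing $H$ with a path of two edges gives $0<\gamma<1$.
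All constants depend only on $H$, and $n$ is sufficiently large.

\subsection{The $H$-free Process}

Let $\Gamma_i$ be the graph after $i$ steps of the process.
A pair of vertices $e\notin\Gamma_i$ is {\em open} if $\Gamma_i+e$ is $H$-free, and $O_i$ denotes the set of open pairs. Thus the next edge $e_{i+1}$ is uniform in $O_i$.
For $e\in O_i$, let $C_i(e)$ consist of $e$ itself and all $e'\in O_i$ for which $\Gamma_i+e+e'$ contains $H$.
Then $O_{i+1}=O_i\setminus C_i(e_{i+1})$, and $e'\in C_i(e)$ if and only if $e\in C_i(e')$.

The following estimates are a simplified form of~\cite[Theorem~1.4 and Corollary~6.2]{BK10}, written for unordered pairs.

\begin{theorem}[\cite{BK10}]\label{thm:BK}
Let $a=2^ff/|\mathrm{Aut}(H)|$, $q(t)=\exp(-at^{f-1})$, and $t_i=i/(n^2p)$.
There exist $\mu,\eta>0$ such that with probability $1-o(1)$, for every $i$ with $t_i\le t_{\max}:=\mu(\log n)^{1/(f-1)}$ and every $e\in O_i$,
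\[ |O_i|=(1\pm n^{-\eta})\cdot\frac{q(t_i)n^2}2\qquad\text{and}\qquad|C_i(e)|\le\big(a(f-1)t_i^{f-2}+n^{-\eta}\big)\cdot\frac{q(t_i)}{2p}. \]
\end{theorem}

For $t_i\le t_{\max}$ define
\[ b_i=\frac{a(f-1)t_i^{f-2}+n^{-\eta/2}}{n^2p}\qquad\text{and}\qquad q_i=\prod_{j=0}^{i-1}(1-b_j). \]
Since $\sum_{j<i}b_j=at_i^{f-1}+o(1)$ and $\sum_{j<i}b_j^2=o(1)$, we have $q_i=(1+o(1))q(t_i)$ uniformly in $i$.
Call step $i$ {\em regular} if
\[ q_in^2/3\le|O_i|\le q_in^2\qquad\text{and}\qquad|C_i(e)|\le b_i|O_i|\ \text{ for all }e\in O_i. \]
Let $\calR$ be the event that every step $i$ with $t_i\le t_{\max}$ is regular. By Theorem~\ref{thm:BK}, $\Pr[\calR]=1-o(1)$.

\subsection{Supports of Low-rank Matrices}\label{sec:supports}

In this section $\kappa$ is any number with $p/\log n\le\kappa\le p$.
An {\em $(n',s)$-matrix} is a matrix $M$, over any field, whose rows and columns are indexed by the same $n'$-subset $R$ of $[n]$, such that
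\begin{itemize}
\item $M$ has exactly $s$ nonzero entries, including all of its diagonal entries,
\item the rank $r$ of $M$ is at most $\kappa n'$, and
\item $M$ has $r$ linearly independent columns with at most $rs/n'$ nonzero entries in total, and likewise for rows.
\end{itemize}
The last condition is the sparse basis condition of~\cite{GRW17}.
No row of $M$ is zero, so every row has a nonzero entry in one of the basis columns, and thus $n'\le rs/n'$. As $1\le r\le\kappa n'$, an $(n',s)$-matrix exists only if
\begin{equation}\label{eq:sizes}
\kappa s\ \ge\ n'\ \ge\ 1/\kappa\ \ge\ n^\gamma.
\end{equation}

For $R'\subseteq R$, the {\em support graph} of $M$ on $R'$ consists of the pairs of distinct $i,j\in R'$ with $M_{i,j}\ne0$ or $M_{j,i}\ne0$.
Let $\calP_{n',s}$ be the family of all support graphs of $(n',s)$-matrices that have at least $s/4$ edges and maximum degree at most $8(s/n')\log n$.
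The next lemma refines the submatrix lemma of~\cite{GRW17} by also controlling the degrees.

\begin{lemma}\label{lemma:support}
If a graph $G$ on $[n]$ has minrank at most $\kappa n/8$ over some field, then $G$ contains a member of $\calP_{n',s}$ for some $n'$ and $s$.
\end{lemma}

\begin{proof}
Take a matrix of rank at most $\kappa n/8$ that represents $G$.
For a nonempty $T\subseteq[n]$, let $r(T)$ and $s(T)$ be the rank and the number of nonzero entries of its principal submatrix on $T$. Choose $R$ minimizing
\[ \Phi(T)=\frac{r(T)}{|T|}\cdot s(T)^{1/\log n}. \]
Let $M$ be the principal submatrix on $R$, and write $n'=|R|$, $r=r(R)$, and $s=s(R)$.
Then $r/n'\le\Phi(R)\le\Phi([n])\le\exp(2)\cdot\kappa/8\le\kappa$.
Since $s(T)\le s$ for $T\subseteq R$, minimality also gives $r(T)\ge r|T|/n'$ for all such $T$.

Call the number of nonzero entries of a column its weight, and choose a column basis of $M$ greedily in order of increasing weight.
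For an integer $w\ge1$, let $n_w$ be the number of columns of weight at least $w$.
The other columns span a space of dimension at least $r(n'-n_w)/n'$, so at most $rn_w/n'$ basis columns have weight at least $w$.
Summing over $w$, the total weight of the basis is at most $rs/n'$.
The same argument applies to rows, so $M$ is an $(n',s)$-matrix.

Obtain $R'$ from $R$ by removing each index whose row weight and column weight sum to more than $8(s/n')\log n$. At most $n'/(4\log n)$ indices are removed.
From $\Phi(R')\ge\Phi(R)$ and $r(R')\le r$ we get
\[ \frac{s(R')}s\ge\Big(\frac{|R'|}{n'}\Big)^{\log n}\ge\Big(1-\frac1{4\log n}\Big)^{\log n}\ge\frac34. \]
By~\eqref{eq:sizes}, the support graph of $M$ on $R'$ has at least $(3s/4-n')/2\ge s/4$ edges. It therefore belongs to $\calP_{n',s}$, and it is contained in $G$.
\end{proof}

A {\em pattern} of polynomials $\psi_1,\ldots,\psi_N\in\Z[x_1,\ldots,x_v]$ is a set of the form $\{l:\psi_l(x)\ne0\}$, where $x\in\Fset^v$ for some field $\Fset$.
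We need a version of Nelson's bound~\cite{Nelson18} on the number of patterns, which extends that of R\'onyai, Babai, and Ganapathy~\cite{RBG01}. We include a proof for completeness.

\begin{lemma}\label{lemma:patterns}
Suppose that each $\psi_l$ has degree at most $\delta$ and that the absolute values of its coefficients sum to at most $b$, where $b\ge1$. Then there are at most $\binom{N\delta+v}v(1+N\log_2b)$ patterns.
\end{lemma}

\begin{proof}
List the patterns $T_1,T_2,\ldots$ in order of nonincreasing size, and let $\Psi_i=\prod_{l\in T_i}\psi_l$.
View $\Psi_i$ as an integer vector of dimension $D=\binom{N\delta+v}v$ and Euclidean norm at most $b^N$.
At a point witnessing $T_i$, the polynomials $\Psi_1,\ldots,\Psi_{i-1}$ vanish and $\Psi_i$ does not. Hence the lattices generated by $\Psi_1,\ldots,\Psi_i$ strictly increase with $i$.
Consider their covolumes in their real spans, starting from the value $1$ for the zero lattice.
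At most $D$ steps increase the rank, and each multiplies the covolume by at most $b^N$. Every other step divides it by at least $2$.
An integer lattice has covolume at least $1$, so there are at most $DN\log_2b$ steps of the second kind.
\end{proof}

The {\em trace} of a graph $P$ on a set of pairs $E$ is $P\cap E$.

\begin{lemma}\label{lemma:traces}
There is a constant $C$ such that the following holds for all $n',s$ and $L\ge\log n$, where $d=s/n'$.
The graphs in $\calP_{n',s}$ have at most $(Ln/d)^{C\kappa s}$ distinct traces on any set $E$ of at most $Ln^2p$ pairs.
\end{lemma}

\begin{proof}
Assume that the family is nonempty, and put $W=\kappa s$ and $\Lambda=Ln/d$.
We have $d\le n'\le W$, and the rank $r$ of an $(n',s)$-matrix $M$ satisfies $rd\le W$.
Let $M_1$ and $M_2$ be the $n'\times r$ and $r\times n'$ submatrices formed by sparse column and row bases of $M$. Let $I$ index the basis rows, and let $M_0$ consist of the rows of $M_1$ indexed by $I$.
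Then $M_0$ is invertible and $M=M_1M_0^{-1}M_2$.

The number of choices for $r$, $R$, $R'$, and $I$ is at most $8^{n'}\binom n{n'}\le(24n/d)^W$.
Each of $M_1,M_2$ has at most $rd$ nonzero entries among $rn'$, so their positions can be chosen in at most $(3n'/d)^{2rd}\le(3n/d)^{2W}$ ways.
Fix all of these choices and regard the nonzero entries of $M_1$ and $M_2$ as variables.

If $r\le d$, regard the $r^2\le W$ entries of $M_0^{-1}$ as additional variables. The entries of $M$ are then polynomials of degree at most $3$.
If $r>d$, use instead the matrix $M_1\,\mathrm{adj}(M_0)\,M_2$, a nonzero multiple of $M$, whose entries have degree at most $r+1\le n$.
In this case $d<\kappa n\le n^{1-\gamma}$, so $n\le\Lambda^{1/\gamma}$.

In both cases, the trace on $E$ is determined by the pattern of at most $2|E|\le n^2$ fixed integer polynomials in $\lfloor3W\rfloor$ variables. They have degree at most $\Lambda^{1/\gamma}$, and we may take $b=2^{n^2}$ in Lemma~\ref{lemma:patterns}.
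The number of patterns is thus at most
\[ \big(3+3|E|\Lambda^{1/\gamma}/W\big)^{3W}\cdot(1+n^4). \]
Since $s\ge d^2$ and $p/\kappa\le\log n\le L$, we have $|E|/W\le\Lambda^2$. Also $W\ge n^\gamma$ by~\eqref{eq:sizes}.
Every factor in our count is therefore $\Lambda^{O(W)}$.
\end{proof}

\subsection{An Expansion Property}

Call a random graph $\Gamma^*$ on $[n]$ {\em $L$-sparse} if $\Pr[E\subseteq\Gamma^*]\le(Lp)^{|E|}$ for every set of pairs $E$.
An {\em embedding} of a graph $F$ is an injection $V(F)\to[n]$ that sends the edges of $F$ to edges of $\Gamma^*$.
For $I\subseteq V(F)$ write
\[ S(I)=n^{|I|}p^{|F[I]|}, \]
where $F[I]$ is the subgraph induced on $I$. We start with a standard moment estimate for extension counts.

\begin{lemma}\label{lemma:ext}
Let $F$ be a fixed graph on a vertex set $V$, and put $c(F)=|V|+|F|+1$. Let $\Gamma^*$ be $L$-sparse, where $L\ge\log n$.
With probability $1-n^{-\omega(1)}$, for every $R\subseteq V$, every map $R\to[n]$ extends to at most
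\[ L^{c(F)}\cdot\max_{R\subseteq I\subseteq V}\frac{S(V)}{S(I)} \]
embeddings of $F$.
\end{lemma}

\begin{proof}
Fix $R$ and the map. Let $X$ count the embeddings extending it, let $\nu$ be the maximum above, and put $j=\lfloor\log n\rfloor$.
Expand $\E[X^j]$ as a sum over sequences of $j$ injections, chosen one after another.
For the next injection, let $I\supseteq R$ be the set of vertices sent into the image of $R$ or of an earlier injection.
Given $I$, there are at most $(j|V|)^{|V|}n^{|V|-|I|}$ choices, and each requires at least $|F|-|F[I]|$ new edges of $\Gamma^*$.
Hence $\E[X^j]\le\big((2j|V|)^{|V|}L^{|F|}\nu\big)^j$.
By Markov's inequality, $\Pr[X>L^{c(F)}\nu]\le((2|V|)^{|V|}/L)^j=n^{-\omega(1)}$, and a union bound completes the proof.
\end{proof}

For a pair $e$, let $C^*(e)$ consist of $e$ and all pairs $e'\ne e$ such that some copy of $H$ contains $e$ and $e'$ and has all its other edges in $\Gamma^*$.
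Note that if $\Gamma_i\subseteq\Gamma^*$, then $C_i(e)\subseteq C^*(e)$ for every $e\in O_i$.

\begin{lemma}\label{lemma:expansion}
There is a constant $K$ such that the following holds.
If $\log n\le L\le n^{1/K}$ and $\Gamma^*$ is $L$-sparse, then with probability $1-n^{-\omega(1)}$, every graph $P$ on $[n]$ with maximum degree at most $n/L^K$ satisfies
\[ \sum_e|C^*(e)\cap P|^2\le\frac{|P|}{Lp^2}. \]
\end{lemma}

\begin{proof}
Fix distinct edges $\pi,\pi'$ of $H$ and let $z=|\pi\cap\pi'|\in\{0,1\}$. Order the ends of each so that the common vertex, if there is one, comes first.
Let $H^-$ be obtained from $H$ by deleting these two edges and keeping all the vertices.
Form a bipartite multigraph whose two sides are copies of the set of ordered pairs of distinct vertices. Each embedding $\phi$ of $H^-$ gives an edge, called a {\em link}, between $\phi(\pi)$ on the left and $\phi(\pi')$ on the right.
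Let $\vec P$ be the set of the $2|P|$ left vertices that are orderings of edges of $P$, and let $w(y)$ be the number of links from $\vec P$ to a right vertex $y$.
We will prove that
\begin{equation}\label{eq:w}
\sum_yw(y)^2\le\frac{4|P|}{(Lp)^2}.
\end{equation}
This suffices. Indeed, $|C^*(e)\cap P|$ is at most $\mathbf 1_{e\in P}$ plus the sum of $w(y)$ over the choices of $\pi,\pi'$ and the two orderings $y$ of $e$.
For $K\ge1/\gamma$ we have $Lp\le1$, so by Cauchy--Schwarz the sum in the lemma is $O(|P|/(Lp)^2)$. This is at most $|P|/(Lp^2)$ for large $n$.

The plan is to show that long walks along links have well spread endpoints, whereas a failure of~\eqref{eq:w} would give many walks that end in $\vec P$.

\medskip\noindent{\em Single links.}
There is a constant $\xi>0$ such that, in $H^-$, every vertex set $U$ satisfies
\begin{equation}\label{eq:S}
S(U)=n^{|U\cap\pi|}\ \text{ if }U\subseteq\pi,\qquad S(U)\ge n^{|U\cap\pi|+\xi}\ \text{ otherwise},
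\end{equation}
and the same holds for $\pi'$. The equality holds because $\pi$ is not an edge of $H^-$.
If $\pi\subsetneq U$, then $H^-[U]+\pi$ is a proper subgraph of $H$. Thus $\gamma|H^-[U]|<|U|-2$, and $S(U)$ is a power of $n$ with exponent greater than $2$.
If $|U\cap\pi|\le1$ and $|U|\ge2$, then $\gamma(|H[U]|-1)\le|U|-2$, so $S(U)\ge n^{1+(1-\gamma)}$.
Finally, a single vertex outside $\pi$ has $S(U)=n$.

We also have $S(V(H))=n^hp^{f-2}=n^2/p$. Put $c_1=c(H^-)$ and $D=L^{c_1}/p$.
By Lemma~\ref{lemma:ext} and~\eqref{eq:S}, we may assume that every ordered pair, on either side, is incident with at most $D$ links, and that at most $hDn^{-\xi}$ of them use any given vertex of $[n]$ outside the pair.

\medskip\noindent{\em Chains of links.}
Fix an even integer $j\ge2/\xi$. Let $F$ be the union of $j$ copies of $H^-$, on vertex sets $V_1,\ldots,V_j$, glued along ordered pairs $\pi_0,\ldots,\pi_j$ as follows.
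In the $i$th copy, $(\pi_{i-1},\pi_i)$ plays the role of $(\pi,\pi')$ if $i$ is odd and of $(\pi',\pi)$ if $i$ is even. For $i\ge2$, the set $V_i$ meets the earlier sets exactly in $\pi_{i-1}$.
The copies are edge-disjoint, so for every $I$ containing $\pi_0$,
\begin{equation}\label{eq:product}
S(I)=n^2\cdot\prod_{i=1}^j\frac{S(I\cap V_i)}{n^{|I\cap\pi_{i-1}|}}.
\end{equation}
In particular $S(V(F))=n^2p^{-j}$. By~\eqref{eq:S}, $S(I)\ge n^2$ whenever $I$ contains $\pi_0$, and by symmetry also whenever $I$ contains $\pi_j$.

We claim that $S(I)\ge n^{4-z}$ if $I$ contains both $\pi_0$ and $\pi_j$.
This is clear if each of the $j$ factors in the product in~\eqref{eq:product} is at least $n^\xi$.
Otherwise $I\cap V_i\subseteq\pi_{i-1}$ for some $i$. Then $|I\cap\pi_i|\le z$, and in particular $i<j$.
The sets $I'=I\cap(V_1\cup\cdots\cup V_i)$ and $I''=I\cap(V_{i+1}\cup\cdots\cup V_j)$ intersect in $I\cap\pi_i$, so $S(I)\ge S(I')S(I'')/n^z\ge n^{4-z}$, as claimed.

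By Lemma~\ref{lemma:ext}, we may therefore assume that at most $L^{c(F)}p^{-j}n^{z-2}$ embeddings of $F$ have any prescribed images of $\pi_0$ and $\pi_j$.
Neither of our assumptions on $\Gamma^*$ involves $P$.
Now fix the image of $\pi_0$. By the degree bound on $P$, at most $n^{2-z}/L^K$ members of $\vec P$ can be the image of $\pi_j$; for $z=1$ we use here that $\pi_0$ and $\pi_j$ have the same first vertex.
Hence the number of embeddings of $F$ with the given image of $\pi_0$ that send $\pi_j$ into $\vec P$ is at most
\begin{equation}\label{eq:chains}
L^{c(F)-K}p^{-j}.
\end{equation}

\medskip\noindent{\em Proof of~\eqref{eq:w}.}
Put $Q=L^{2c_1+2}$. Let $Y$ be the set of right vertices with $w(y)\ge D/Q$, and let $w(Y)=\sum_{y\in Y}w(y)$.
If $w(Y)\le|\vec P|D/Q$, then
\[ \sum_yw(y)^2\le\frac DQ\cdot|\vec P|D+D\cdot w(Y)\le\frac{2|\vec P|D^2}Q=\frac{4|P|}{(Lp)^2}, \]
as required. Otherwise there are more than $(|\vec P|+|Y|)D/(2Q)$ links between $\vec P$ and $Y$.
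Repeatedly deleting vertices of degree below $D/(2Q)$ leaves a nonempty multigraph between $\vec P$ and $Y$ with minimum degree at least $D/(2Q)$.

From a fixed left vertex of this multigraph, take a walk of $j$ links in it, where each link meets the earlier ones only in the ordered pair at which it starts.
This requirement excludes at most $jh^2Dn^{-\xi}$ links at each step, which is at most $D/(4Q)$ if $K>(2c_1+2)/\xi$.
We obtain at least $(D/(4Q))^j\ge(4Qp)^{-j}$ embeddings of $F$ that have the same image of $\pi_0$ and send $\pi_j$ into $\vec P$.
For $K>c(F)+j(2c_1+3)$, this contradicts~\eqref{eq:chains}.
\end{proof}

\subsection{Meeting a Fixed Graph}

For a graph $P$ on $[n]$ and $\beta>0$, call step $i$ {\em $(P,\beta)$-good} if it is regular and
\[ \sum_{e\in O_i}|C_i(e)\cap P|^2\le\frac{\beta|P|}{p^2}. \]
There is a constant $\beta_0$ for which every regular step is $(P,\beta_0)$-good for all $P$.
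Indeed, $t^{f-2}q(t)$ is bounded, so at a regular step $|C_i(e)|\le b_iq_in^2=O(1/p)$, and by symmetry
\begin{equation}\label{eq:sym}
\sum_{e\in O_i}|C_i(e)\cap P|=\sum_{e\in P\cap O_i}|C_i(e)|.
\end{equation}
The next lemma shows that a smaller $\beta$ lets us follow $P$ for a longer time.

\begin{lemma}\label{lemma:hit}
There is a constant $B$ such that the following holds.
Let $1/\log n\le t\le t_{\max}$ and $\beta>0$ satisfy $\beta t^2\exp(Bt^{f-1})\le1/B$, and put $m=\lfloor tn^2p\rfloor$.
For every graph $P$ on $[n]$, the probability that all steps $i<m$ are $(P,\beta)$-good and yet $|\Gamma_m\cap P|\le tp|P|/5$ is at most $2\exp(-tp|P|/20)$.
\end{lemma}

\begin{proof}
Put $\theta=tp$, $X_i=|P\cap O_i|$, and $Y_i=X_i/q_i$, so that $Y_0=|P|$.
Condition on the process up to a good step $i<m$, and let
\[ Z=\frac\theta{q_{i+1}}\cdot|C_i(e_{i+1})\cap P|. \]
By~\eqref{eq:sym} and regularity, $\E[Z]\le\theta b_iX_i/q_{i+1}$. As $q_{i+1}=(1-b_i)q_i$, it follows that
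\[ \theta(Y_i-Y_{i+1})=Z-\theta b_iX_i/q_{i+1}\le Z-\E[Z]. \]
Since the step is good and $q_{i+1}\ge(1-o(1))q(t)$, we also have
\[ 0\le Z\le2\theta b_in^2\le2aft^{f-1}+1 \]
and
\[ \E[Z^2]\le\frac{\theta^2}{q_{i+1}^2}\cdot\frac3{q_in^2}\cdot\frac{\beta|P|}{p^2}\le4\beta t^2\exp(3at^{f-1})\cdot\frac{|P|}{n^2}. \]
Take $B=\max\{44,(2f+3)a\}$. The inequality $\exp(x)\le1+x+x^2\exp(x)$ for $x\ge0$ now gives
\begin{equation}\label{eq:mgf}
\E\big[\exp(\theta(Y_i-Y_{i+1}))\big]\le\exp\big(\E[Z^2\exp(Z)]\big)\le\exp\Big(\frac{|P|}{4n^2}\Big).
\end{equation}

Let $\tau$ be the first $i$ such that $i=m$, or $Y_i<|P|/2$, or step $i$ is not good.
By~\eqref{eq:mgf}, the sequence $\exp(\theta(Y_0-Y_i)-i|P|/(4n^2))$ stopped at $\tau$ is a supermartingale.
As $m\le\theta n^2$, Markov's inequality gives
\[ \Pr[Y_\tau<|P|/2]\le\exp(-\theta|P|/2+\theta|P|/4)=\exp(-\theta|P|/4). \]
For $i<\tau$, the conditional probability that $e_{i+1}\in P$ is $X_i/|O_i|\ge Y_i/n^2\ge|P|/(2n^2)$.
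A binomial variable with $m$ trials and this success probability has mean at least $2\theta|P|/5$.
By stochastic domination and the Chernoff bound,
\[ \Pr\big[\tau=m\text{ and }|\Gamma_m\cap P|\le\theta|P|/5\big]\le\exp(-\theta|P|/20). \]
If all steps $i<m$ are good, then $\tau=m$ or $Y_\tau<|P|/2$, and the lemma follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:process} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Let $C,K,B$ be the constants of Lemmas~\ref{lemma:traces},~\ref{lemma:expansion}, and~\ref{lemma:hit}.
Let $\eps>0$ be a sufficiently small constant, and define the families of Section~\ref{sec:supports} with
\[ \kappa=\frac\eps{100C(K+3)}\cdot p\cdot(\log n)^{\frac1{f-1}-1}. \]
If $\Gamma$ shares an edge with every member of every family $\calP_{n',s}$, then by Lemma~\ref{lemma:support} the minrank of $\overline\Gamma$ over every field exceeds $\kappa n/8$, as desired.
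There are at most $n^3$ families, and $\Pr[\calR]=1-o(1)$.
It thus suffices to fix a nonempty family $\calP=\calP_{n',s}$ and prove that
\begin{equation}\label{eq:goal}
\Pr[\calR\text{ holds and }\Gamma\cap P=\emptyset\text{ for some }P\in\calP]\le n^{-\omega(1)}.
\end{equation}
All the estimates below are uniform in $n'$ and $s$.

Put $d=s/n'$ and $L_0=(n/(8d\log n))^{1/K}$, so that the graphs in $\calP$ have maximum degree at most $n/L_0^K$. We choose parameters according to two cases.
\begin{itemize}
\item In the {\em sparse case} $L_0\ge\log n$, let $L=L_0$, $t=(\eps\log L)^{1/(f-1)}$, and $\beta=1/L$.
\item In the {\em dense case} $L_0<\log n$, let $L=\log n$, $t=\eps$, and $\beta=\beta_0$.
\end{itemize}
For small enough $\eps$, in both cases $t$ and $\beta$ satisfy the hypotheses of Lemma~\ref{lemma:hit}, and
\[ \eps\le t\le L^{1/4},\qquad q(t)\ge L^{-1/4},\qquad\frac{Ln}d\le L^{K+3},\qquad\frac t{\log L}\ge\eps(\log n)^{\frac1{f-1}-1}. \]
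The last inequality uses $L\le n$ in the sparse case and $f\ge3$ in the dense case.
By Lemma~\ref{lemma:traces} and the choice of $\kappa$, the number of traces of $\calP$ on any set of at most $Ln^2p$ pairs is at most
\[ \exp\big(C(K+3)\kappa s\log L\big)\le\Pi:=\exp(tps/100). \]
Note also that $tps\ge\eps\kappa s\ge\eps n^\gamma$ by~\eqref{eq:sizes}.

Generate the process from independent uniformly random pairs $z_1,z_2,\ldots$, adding each pair if it is open when its turn comes. (A coupling of this kind is used by Warnke~\cite{Warnke14}.)
Put $m=\lfloor tn^2p\rfloor$, $N=\lfloor Lp\binom n2\rfloor$, and $\Gamma^*=\{z_1,\ldots,z_N\}$. By a union bound, $\Gamma^*$ is $L$-sparse.
Let $z'_1,\ldots,z'_N$ be a second, independent sample of uniformly random pairs.
For each trace of $\calP$ on $\{z'_1,\ldots,z'_N\}$, select by a fixed rule one member of $\calP$ with that trace, and call it a {\em representative}.
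There are at most $\Pi$ representatives, and they are independent of the process.
We show that each of the following four events has probability $n^{-\omega(1)}$.

\begin{enumerate}
\item {\em The event $\calR$ holds, but $\Gamma_m\not\subseteq\Gamma^*$.}

At a regular step $i<m$, the next pair is accepted with probability at least $2q_i/3\ge L^{-1/4}/2$.
Since $NL^{-1/4}/2\ge L^{3/4}n^2p/5\ge2m$, the Chernoff bound gives probability $\exp(-\Omega(n^2p))$.

\item {\em We are in the sparse case, and $\Gamma^*$ violates the conclusion of Lemma~\ref{lemma:expansion}.}

That lemma applies, as $\log n\le L\le n^{1/K}$.

\item {\em For some representative $P'$, all steps $i<m$ are $(P',\beta)$-good and $|\Gamma_m\cap P'|\le tps/20$.}

Condition on the second sample. As $|P'|\ge s/4$, Lemma~\ref{lemma:hit} bounds the probability by $2\Pi\exp(-tps/80)=\exp(-\Omega(n^\gamma))$.

\item {\em For some $P,P'\in\calP$, the symmetric difference $P\triangle P'$ contains none of the $z'_l$ but contains $z_l$ for at least $tps/20$ indices $l\le N$.}

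Swapping $z_l$ and $z'_l$ with probability $1/2$, independently for each $l\le N$, preserves the distribution.
Condition on the two samples before the swaps. The sets $P\triangle P'$ have at most $\Pi^2$ traces on their union.
A given trace can witness the event only if at least $tps/20$ indices $l$ have exactly one of $z_l,z'_l$ in it, and the swap at every such index has a prescribed outcome.
The probability is therefore at most $\Pi^2\cdot2^{-tps/20}=\exp(-\Omega(n^\gamma))$.
\end{enumerate}

Suppose that $\calR$ holds and none of these events occurs. Let $P\in\calP$, and let $P'$ be the representative with the same trace on the second sample.
Every step $i<m$ is $(P',\beta)$-good. In the dense case this follows from regularity, and in the sparse case from $\Gamma_i\subseteq\Gamma^*$ and the conclusion of Lemma~\ref{lemma:expansion}.
Hence $|\Gamma_m\cap P'|>tps/20$.
On the other hand, $|\Gamma_m\cap(P\triangle P')|\le|\Gamma^*\cap(P\triangle P')|<tps/20$.
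It follows that $\Gamma_m\cap P\ne\emptyset$, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $H$ be any graph that contains a cycle, so that $\gamma_0(H)<1$.
Let $H'$ be a subgraph with $f_0(H)$ edges and $\gamma(H')=\gamma_0(H)$.
It has no isolated vertex, since deleting one would decrease $\gamma$.
Consider a proper subgraph of $H'$ with $h'\ge3$ vertices and $f'$ edges, where necessarily $f'<f_0(H)$.
We have $\frac{f'-1}{h'-2}<1/\gamma_0(H)$, by the definition of $f_0(H)$ if $f'\ge3$, and because the left side is at most $1$ if $f'\le2$.
Thus $H'$ is strictly $2$-balanced.
The final graph of the $H'$-free process is $H$-free, so Theorem~\ref{thm:process} gives the result for large $n$.
The remaining values of $n$ are covered by decreasing $c$.
\end{proof}

\begin{remark}
Two recent preprints, which are not used in our proofs, imply that Theorem~\ref{thm:process} is sharp up to the constant for every strictly $2$-balanced $H$.
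By~\cite{He26}, the maximum degree $\Delta$ of $\Gamma$ is $O(n^{1-\gamma(H)}(\log n)^{1/(f-1)})$ with probability $1-o(1)$, and by~\cite{OpenAI26}, $H$-free graphs have chromatic number $O(\Delta/\log\Delta)$.
\end{remark}

\subsection{Graphs with Bounded Independence Number}\label{sec:cliques}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Proposition~\ref{prop:upper}.
Since $H$ contains a triangle, $g(n,H,\Fset)\ge g(n,K_3,\Fset)$. The lower bound now follows from Theorem~\ref{thm:main} with $\gamma_0(K_3)=1/2$ and $f_0(K_3)=3$.
\end{proof}

For general cliques we obtain the following bounds on the minrank of graphs with independence number below $t$.

\begin{corollary}\label{cor:cliques}
For every $t\ge3$ there exist $c_1,c_2>0$ such that for every $n\ge2$ and every field $\Fset$,
\[ c_1\cdot\frac{n^{1-\frac2{t+1}}}{(\log n)^{1-\frac2{(t+1)(t-2)}}}\ \le\ g(n,K_t,\Fset)\ \le\ c_2\cdot\Big(\frac n{\log n}\Big)^{1-\frac1{t-1}}. \]
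\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main} with $\gamma_0(K_t)=\frac2{t+1}$ and $f_0(K_t)=\binom t2$.
By~\cite{AKS80}, a $K_t$-free graph on $n$ vertices has an independent set of size $\Omega(n^{1/(t-1)}(\log n)^{1-1/(t-1)})$. Coloring as in Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

The two bounds match for $t=3$. For $t\ge4$ a polynomial gap remains, which we have not been able to narrow.
Brada\v c~\cite{Bradac26} recently constructed $K_t$-free graphs whose chromatic number matches the upper bound up to logarithmic factors.
It would be interesting to decide whether their complements, or any other graphs with independence number below $t$, have minrank $n^{1-1/(t-1)-o(1)}$.

\end{document}
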